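\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Ar}{\mathbb{A}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\Nn}{\mathsf{N}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\restr}{\mathbin{\llcorner}}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\supp}{supp}

\title{Uniform approximation in $h$-mass by lattice chains\\ with prescribed boundary}
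\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Chambolle, Ferrari and Merlet showed that a rectifiable $k$-current $R$ in $\R^n$ with polyhedral boundary can be written $R=P+\pt V$, where $V$ is small and $P$ is a polyhedral chain whose $h$-mass barely exceeds that of $R$. The complexity of $P$ is not controlled. We prove that, for non-decreasing $h$, the vertices of $P$ other than those of $\pt R$ can be taken on a lattice that depends neither on $R$ nor on $h$. If the lattice is $N$ times finer than the scale of the deformation, the relative error is $O(e^{-c\sqrt{\log N}})$, and it is $O(N^{-c})$ for the usual costs. This is a deformation theorem with constant $1+\eps$ in every dimension and codimension, for real or integer multiplicities. Without monotonicity the statement is false, and we compute the optimal constant that replaces $1$. It equals $4/\pi$ for curves in the plane.
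\end{abstract}

\section{Introduction}
Let $1\le k<n$ and let $G$ be $\R$ or $\Z$. We call \emph{cost} an even, lower semicontinuous, subadditive function $h:\R\to\R_+$ that vanishes at $0$. A rectifiable $k$-current $T=\cur{M,\theta,\xi}$ in $\R^n$, with carrier $M$, multiplicity $\theta$ and orientation $\xi$, has $h$-mass
\[
\MM_h(T):=\int_M h(\theta)\,d\Ha^k .
\]
We write $\RR_k$ for the group of compactly supported rectifiable $k$-currents with multiplicities in $G$ and with finite mass $\MM$ and finite $h$-mass. The associated Plateau problem is
\be\label{plateau}
F_h(Z):=\inf\{\MM_h(T):T\in\RR_k,\ \pt T=Z\}.
\ee
It includes mass minimization, size minimization and branched transport.

Let $R\in\RR_k$ have polyhedral boundary. For $G=\R$, Chambolle, Ferrari and Merlet \cite[Theorem 1.2, Corollary 1.3]{CFM} proved that for every $\eta>0$ there is a polyhedral chain $P$ with
\be\label{cfm}
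R=P+\pt V,\qquad \MM_h(P)<\MM_h(R)+\eta,\qquad \MM_h(V)<\eta,\qquad \supp V\subset\supp R+B_\eta .
\ee
The faces of $P$ follow the tangent planes of $R$, at scales provided by Lebesgue's differentiation theorem. Their number and their positions are thus unknown. Here we show that they can be picked from a list fixed in advance, and we bound the length of the list. The relevant condition on the cost is that, for some $\Lambda\ge1$,
\be\label{mono}
h(s)\le\Lambda h(t)\qquad\text{for all } s,t\in G \text{ with } |s|\le|t|.
\ee
It holds with $\Lambda=1$ when $h$ is non-decreasing on $\R_+$. It also holds when $h$ is comparable to $|\cdot|$ on $G$. In particular, if $G=\Z$, it holds for every cost with $h\ge\alpha|\cdot|$, $\alpha>0$.

Fix a scale $\delta>0$ and write $\pt R=\sum_i\theta_i\cur{\sigma_i}$, where $\theta_i\neq0$ and the $\sigma_i$ are distinct simplices of a simplicial complex, of diameter at most $\delta$. Set
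\[
E:=\MM_h(R)+\delta^k\sum_i h(\theta_i).
\]
Thus $E=\MM_h(R)$ for cycles, and $E=\MM_h(R)+O(\delta)$ if we subdivide a given triangulation of $\pt R$ regularly. For an integer $N\ge1$, we say that $R=P+\pt V$ is an \emph{$N$-decomposition} if:
\begin{itemize}
\item $P$ is a finite sum, with coefficients in $G$, of simplices of diameter at most $C_*\delta$, each vertex of which lies in $(\delta/N)\Z^n$ or is a vertex of some $\sigma_i$;
\item $V\in\RR_{k+1}$ and $\MM_h(V)\le C_*\delta E$;
\item these simplices and $\supp V$ are contained in $\supp R+B_{C_*\delta}$.
\end{itemize}
Here $C_*$ is a constant that depends only on $n$, fixed by Lemma~\ref{reduction}. Our main result is the following.

\begin{theorem}\label{thm1}
Let $h$ be a cost satisfying~\eqref{mono}. For all $R$, $\delta$ and $N$ as above, there is an $N$-decomposition with
\[
\MM_h(P)\le\MM_h(R)+Ce^{-c\sqrt{\log N}}\,E .
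\]
The constants $C,c>0$ depend only on $n$ and $\Lambda$.
\end{theorem}

Taking $\delta$ small and $N$ large gives back~\eqref{cfm} for these costs. The proof does not use~\eqref{cfm}. For the classical costs the rate is a power.

\begin{theorem}\label{thm2}
In Theorem~\ref{thm1}, $e^{-c\sqrt{\log N}}$ can be replaced by $N^{-c}$ in each of the following cases.
\begin{itemize}
\item[(a)] For some $\beta\ge0$ we have $\beta|\theta|\le h(\theta)\le\beta|\theta|+\Lambda\inf_{G\setminus\{0\}}h$ for all $\theta\in G$.
\item[(b)] $h$ is concave on $\R_+$ and $k\in\{1,n-1\}$.
\item[(c)] For some integer $K\ge2$ we have $h(K\theta)\le\frac K2h(\theta)$ for all $\theta\in G$. Here $C$ and $c$ also depend on $K$.
\end{itemize}
\end{theorem}

Case (a) contains the mass of integral and of real currents, the size, and their positive combinations. Case (c) contains $|\theta|^\alpha$ for $0<\alpha<1$.

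\begin{corollary}\label{coro}
For $0<\eps<1/2$ there is a $\Z^n$-periodic triangulation $\mathcal K$ of $\R^n$, with at most $\exp(C(n)\log^2\eps)$ simplices per period, that has the following property. For every cost $h$ non-decreasing on $\R_+$, every cycle $R\in\RR_k$ and every $\delta>0$, there is a chain $P$ of $\delta\mathcal K$ with
\[
R=P+\pt V,\qquad \MM_h(P)\le(1+\eps)\MM_h(R),\qquad \MM_h(V)\le C_*\delta\,\MM_h(R).
\]
For the costs of Theorem~\ref{thm2}, $\eps^{-C}$ simplices per period suffice.
\end{corollary}

Indeed, modulo $\Z^n$ there are $O(N^C)$ simplices of diameter at most $C_*$ with vertices in $N^{-1}\Z^n$. Each is cut out by $n+1$ hyperplanes with integer normals of length $O(N^n)$. We take for $\mathcal K$ the barycentric subdivision of the resulting periodic arrangement.

\begin{remark}
A power is the best possible type of rate. Let $k=\delta=1$, $h=|\cdot|$, and let $R$ be the segment from $0$ to $\lceil4C_*\rceil e_1+e_2/N$. Every lattice segment of length at most $C_*$ makes an angle at least $c/N$ with $R$, so the error is at least $cN^{-2}$. We have not optimized our exponents, and we do not know whether one power rate holds for all non-decreasing costs.
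\end{remark}

\subsection{The case of a general cost}
Condition~\eqref{mono} cannot be removed, even within the class of~\cite{CFM}. The price for dropping it is exactly the factor
\[
\kappa:=\binom nk\int_{O(n)}|\langle g\xi,\xi\rangle|\,dg
=\binom nk\frac{\Gamma(\frac{k+1}2)\Gamma(\frac{n-k+1}2)}{\Gamma(\frac{n+1}2)\Gamma(\frac12)}>1 ,
\]
where $\xi$ is any unit simple $k$-vector and $dg$ is the Haar probability measure (see~\cite[3.2.13]{Fed}). Thus $\kappa=4/\pi$ for $n=2$ and $\kappa=3/2$ for $n=3$.

\begin{theorem}\label{thm3}
(i) For every cost $h$ and all $R,\delta,N$, there is an $N$-decomposition with
\[
\MM_h(P)\le\kappa\,\MM_h(R)+CN^{-c}E,
\]
where $C,c>0$ depend only on $n$.

(ii) Let $G=\R$. There is a cost $h\ge|\cdot|$ for which $\kappa$ cannot be lowered, whatever meshes are used. Precisely, for every $\kappa'<\kappa$ there are numbers $u_i>0$ and currents $R_i\in\RR_k$ supported in $[0,1]^n$, whose boundaries are chains of one finite complex, such that $\MM_h(R_i)\le u_i$, $\MM_h(\pt R_i)=O(u_i)$ and the following holds. For every finite simplicial complex $\mathcal K$ in $\R^n$ and all large $i$, each chain $P$ of $\mathcal K$ with $\pt P=\pt R_i$ satisfies $\MM_h(P)\ge\kappa'u_i$.
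\end{theorem}

\subsection{Motivation and earlier work}
To discretize~\eqref{plateau}, one has to choose the mesh before knowing the minimizer. The deformation theorem of Federer and Fleming~\cite[4.2.9]{Fed} and its versions for the $h$-mass~\cite{White,CFM} use a fixed grid, but lose a constant factor. Strong approximation theorems lose almost nothing, but use a mesh adapted to the current. Besides~\cite{CFM}, see~\cite[4.2.20--24]{Fed}, \cite{DP,CDMS,MW} and the recent papers~\cite{BRT,Stadler}. Theorem~\ref{thm1} has both features, and so bounds the gap between~\eqref{plateau} and a finite-dimensional problem.

The closest earlier result that we know is Sullivan's crystalline approximation theorem~\cite{Sullivan}. It approximates hypersurfaces by facets of a fixed complex with almost no increase of area. Corollary~\ref{coro} is a counterpart for all codimensions and all non-decreasing costs.

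\subsection{Method of proof}
As in~\cite{CFM}, we deform the current on grids aligned with its tangent planes and treat the remainder by the usual deformation theorem. The new issue is to find tangent planes at a known scale.

We first replace the current, cube by cube, by an almost minimizer with bounded first variation. Serre's determinant inequality~\cite{Serre}, applied to projections on $(k+1)$-planes, then shows that cubes of side $r$ and density much larger than $r$ are mostly flat. Related inequalities for projections of varifolds were used in~\cite{DPP} to prove Michael--Simon inequalities; for tilt estimates on integral varifolds see~\cite{Menne}.

In cubes of low density all the multiplicities are small. There we bound $h$ by an affine function and use convolution. This loses energy on the multiplicities close to the threshold and gains energy on the much smaller ones. A counting argument shows that, among $O(|\log\eps|)$ thresholds, one has a net loss of order at most $\eps$.

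\subsubsection*{Organization of the note}
Section~\ref{S2} fixes the notation and Section~\ref{S3} contains the deformation lemmas. Theorems~\ref{thm1}, \ref{thm2} and~\ref{thm3} are proved in Sections~\ref{S4}, \ref{S5} and~\ref{S6}.

\section{Preliminaries and notation}\label{S2}
\subsection{Currents}
We use freely the homotopy formula, slicing, the constancy and compactness theorems~\cite{Fed}, and the monotonicity formula for stationary varifolds~\cite[\S17]{Simon}. Let $\NN_j:=\{T\in\RR_j:\pt T\in\RR_{j-1}\}$, with $\NN_0:=\RR_0$, and
\[
\Nn_\ell(T):=\MM_h(T)+\ell\,\MM_h(\pt T).
\]
Costs are countably subadditive. By the area formula, the $h$-mass of a Lipschitz image of $T$ is therefore at most the integral of $h(\theta)$ times the tangential Jacobian. In particular, a cycle $T$ of positive dimension, supported in a convex set of diameter $\ell$, bounds there a cone of $h$-mass at most $\ell\,\MM_h(T)$.

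Cubes are closed unless otherwise stated. We write $\ell(Q)$ for the side of $Q$, $\lambda Q$ for the concentric dilate, and $T_Q:=T\restr Q$. Let $T\in\NN_k$. For almost every translate of a grid of side $\ell$, the $T_Q$ belong to $\NN_k$ and sum to $T$, and $\pt T_Q-(\pt T)\restr Q$ is carried by $M\cap\pt Q$ with multiplicity $\pm\theta$. By the coarea formula, for every Borel set $O$, the mean $\mathbb E$ over the translations satisfies
\be\label{cut}
\mathbb E\sum_{Q\subset O}\Nn_\ell(T_Q)\le(2n+1)\MM_h(T\restr O)+\ell\,\MM_h((\pt T)\restr O).
\ee

We also need the following two results.

\begin{theorem}[{\cite[Theorem 2.4, Propositions 2.5 and 2.7]{CDMS}}]\label{lsc}
For every cost $h$, $\MM_h$ is lower semicontinuous on rectifiable currents under flat convergence. Let $g$ be a cost, non-decreasing on $\R_+$, with $g(t)/t\to\infty$ as $t\downarrow0$. Then a flat limit of rectifiable currents with uniformly bounded supports, masses and $g$-masses is rectifiable.
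\end{theorem}

\begin{theorem}[{\cite[Theorem 2.3]{Serre}}]\label{serre}
Let $A$ be a smooth, compactly supported field of symmetric positive semidefinite $(k+1)\times(k+1)$ matrices on $\R^{k+1}$. Then
\[
\int(\det A)^{1/k}\le C(k)\,\|\operatorname{div}A\|_{L^1}^{1+1/k}.
\]
\end{theorem}

\subsection{Affine and cubical chains}
An \emph{affine $j$-chain} is a formal finite sum $A=\sum\theta_i\sigma_i$, with $\theta_i\in G$, of distinct simplices $\sigma_i=[v_0,\dots,v_j]$. These symbols are alternating in the vertices, and the simplices may overlap or be degenerate. We denote the associated current by $\cur A$ and set
\[
\Ar_h(A):=\sum h(\theta_i)\Ha^j(\sigma_i)\ \ge\MM_h(\cur A),\qquad \WW_h(A):=\sum h(\theta_i).
\]
Both functionals are subadditive. To define operators on simplices, we list the vertices in lexicographic order. The formal cone with apex $v$ is written $v*A$.

A nearest point map $q$ onto a lattice $s\Z^n$ induces a chain map $q_*$. The prism operator
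\[
J[v_0,\dots,v_j]:=\sum_i(-1)^i[qv_0,\dots,qv_i,v_i,\dots,v_j]
\]
satisfies $\pt J+J\pt=\mathrm{id}-q_*$ and vanishes on simplices with vertices in $s\Z^n$. If $\sigma$ has diameter at most $\ell$ and $s\le\ell$, then the volumes of $\sigma$ and $q_*\sigma$ differ by at most $Cs\ell^{j-1}$, and the simplices of $J\sigma$ have volume at most $Cs\ell^j$.

An \emph{$s$-cubical chain} is a finite combination of faces of the grid $s\Z^n$. The standard triangulation of $j$-cubes into $j!$ simplices commutes with $\pt$. It turns a cubical chain into an affine chain with $\Ar_h=\MM_h$ and $\WW_h=j!\,s^{-j}\MM_h$.

We shall use the following form of Whitney's construction. Take $s=1$, a function $\chi\in C_c^\infty(0,1)$ with integral $1$, and $\psi(x):=\int_x^{x+1}\chi$. On $\R$, attach to the vertex $m$ the function $\psi(x-m)$ and to the edge $[m,m+1]$ the form $\chi(x-m)\,dx$. Taking products, we attach a form $\omega_F$ to each face $F$ of the grid in $\R^n$. For a compactly supported real current $W$, set
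\[
\overline\Pi W:=\sum_F\langle W,\omega_F\rangle\cur F .
\]
Since $\psi'(x)=\chi(x+1)-\chi(x)$, the map $\overline\Pi$ commutes with $\pt$. It fixes cubical chains and satisfies $\MM(\overline\Pi W)\le C\MM(W)$. By scaling it is defined for every $s$, and it moves supports by at most $Cs$.

\subsubsection*{Convention}
The constants $C,c>0$ may change from line to line. They depend only on $n$, and on $\Lambda$ and $K$ where these are in force. We set $Q_0:=[0,1]^n$ and $\Omega:=5Q_0$. For a $j$-vector $\xi=\sum_I\xi_Ie_I$ we write $|\xi|_1:=\sum_I|\xi_I|$.

\section{Deformation lemmas}\label{S3}
In this section $h$ is an arbitrary cost.

\subsection{A deformation with an explicit mean}
The next lemma is the deformation theorem in the averaged form of White~\cite{White}. We give a proof because we need the exact constant.

\begin{lemma}\label{deform}
Let $s>0$ and let $y$ be uniformly distributed in $(0,s)^n$. There are linear operators $\Pi$ and $H$, depending on $y$ but not on $h$, with the following properties. For $T\in\NN_j$, $j\le k$, and almost every $y$, $\Pi T$ is an $s$-cubical chain with coefficients in $G$, $HT\in\NN_{j+1}$, and
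\[
T=\Pi T+\pt HT+H\pt T,\qquad \pt\Pi T=\Pi\pt T .
\]
The supports of $\Pi T$ and $HT$ lie within distance $\sqrt n\,s$ of $\supp T$, and in every box with corners in $s\Z^n$ that contains $\supp T$. If $T$ is $s$-cubical, then $HT=0$. Finally,
\[
\mathbb E\,\MM_h(\Pi T)\le\int_Mh(\theta)|\xi|_1\,d\Ha^j,\qquad \mathbb E\,\MM_h(HT)\le Cs\,\MM_h(T).
\]
\end{lemma}

\begin{proof}
Fix a coordinate $i$. Let $T_m$ be the restriction of $T$ to the slab $\{ms-y_i<x_i<(m+1)s-y_i\}$, let $p_m$ be the orthogonal projection onto $\{x_i=ms\}$, and let $z_m(t,x):=(1-t)p_m(x)+tx$. Define
\[
H_iT:=\sum_mz_{m\#}(\cur{0,1}\times T_m),\qquad \Pi_i:=\mathrm{id}-\pt H_i-H_i\pt .
\]
Then $\Pi_i$ commutes with $\pt$, $\MM_h(H_iT)\le s\MM_h(T)$, and $H_i$ vanishes on cubical chains. By the homotopy formula, $\Pi_iT$ is the sum of the currents $p_{m\#}T_m$ and of the cylinders, from $x_i=ms$ to $x_i=(m+1)s$, over the slices of $T$ at $x_i=(m+1)s-y_i$.

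Consider the subadditive functional $\MM_h^1(T):=\int h(\theta)|\xi|_1$. By the area formula, the projections contribute at most $\int h(\theta)\sum_{I\not\ni i}|\xi_I|$ to $\MM^1_h(\Pi_iT)$. By the coarea formula, the mean contribution of the cylinders is $\int h(\theta)\sum_{I\ni i}|\xi_I|$. Hence $\mathbb E\,\MM_h^1(\Pi_iT)\le\MM_h^1(T)$. The operators $\Pi:=\Pi_n\cdots\Pi_1$ and $H:=\sum_iH_i\Pi_{i-1}\cdots\Pi_1$ thus satisfy the identities, the inclusions and the estimates.

It remains to see that $\Pi T$ is cubical. At almost every point of $\Pi_iT$, either $x_i\in s\Z$ or $e_i$ is tangent. This property is preserved by $\Pi_l$ for $l\ne i$. At most $j$ of the vectors $e_i$ can be tangent at a point, so $\Pi T$ is carried by the $j$-skeleton. Likewise its boundary $\Pi\pt T$ is carried by the $(j-1)$-skeleton, and the constancy theorem applies.
\end{proof}

\subsection{Rounding to the lattice}
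\begin{lemma}\label{round}
Let $A$ be an affine $k$-chain and $b$ an affine $(k-1)$-cycle, with simplices of diameter at most $5\sqrt n$. Let $U\in\NN_k$ satisfy $\pt(\cur A+U)=\cur b$. Set
\[
\Delta:=\MM_h(U)+N^{-1/k}\big(\WW_h(A)+\WW_h(b)\big).
\]
Then $\cur A+U=\cur{A'}+\pt V$, where $V\in\RR_{k+1}$, each vertex of the affine chain $A'$ lies in $N^{-1}\Z^n$ or is a vertex of $b$, and
\[
\Ar_h(A')\le\Ar_h(A)+C_0\Delta,\qquad \MM_h(V)\le C_0\Delta ,
\]
with $C_0=C_0(n)\ge1$. The simplices of $A'$ have diameter at most $C$. They lie, as does $\supp V$, within distance $C$ of the union of $\supp U$ and the simplices of $A$ and $b$.
\end{lemma}

\begin{proof}
Let $s:=\lceil N^{1-1/k}\rceil/N$, so that $s$ is comparable to $N^{-1/k}$ and $s\Z^n\subset N^{-1}\Z^n$. Let $w:=\WW_h(A)+\WW_h(b)$. The affine cycle $z:=b-\pt A$ satisfies $\cur z=\pt U$ and $\WW_h(z)\le Cw$.

\smallskip\noindent{\it Step 1. Making $z$ cubical.} Let $S$ be the edgewise subdivision of order $\lceil C/s\rceil$, see~\cite{EG}. This chain map divides each of our $j$-simplices into at most $Cs^{-j}$ simplices of diameter less than $s$. Define inductively $D\sigma:=v_0*(\sigma-S\sigma-D\pt\sigma)$. Then $\pt D+D\pt=\mathrm{id}-S$, and $D\sigma$ is a sum of at most $Cs^{-j}$ simplices. They lie in $\sigma$, so their $(j+1)$-volume is zero.

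For a simplex $\sigma$ of diameter less than $s$, let $\Box\sigma$ be the smallest box with corners in $s\Z^n$ containing it. For a vertex $v$, let $\Psi v$ be a corner of $\Box v$. Inductively, let $\Psi\sigma$ be an integer cubical chain in $\Box\sigma$ of least mass with boundary $\Psi\pt\sigma$. Such a chain exists because boxes are acyclic. Since the boxes have sides at most $2s$, by induction $\Psi\sigma$ is a sum of at most $C$ faces. Set $D'\sigma:=v_0*(\sigma-\Psi\sigma-D'\pt\sigma)$. This is a sum of at most $C$ simplices in $\Box\sigma$, and $\pt D'+D'\pt=\mathrm{id}-\Psi$.

The cycle $z':=\Psi Sz$ is cubical, and $A_1:=Dz+D'Sz$ satisfies
\[
\pt A_1=z-z',\qquad \WW_h(A_1)\le Cs^{1-k}w,\qquad \Ar_h(A_1)\le Csw .
\]

\noindent{\it Step 2. Rounding.} The current $U':=U-\cur{A_1}$ has the cubical boundary $\cur{z'}$. By Lemma~\ref{deform}, $U'=\Pi U'+\pt HU'$, and $\MM_h(\Pi U')+\MM_h(HU')\le C\Delta$ for some $y$. Let $q_*$ and $J$ be associated with $N^{-1}\Z^n$, and let $A_2:=A+A_1$. Since $\pt A_2=b-z'$ and $Jz'=0$, we have $A_2=q_*A_2+Jb+\pt JA_2$. We take
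\[
A':=q_*A_2+Jb+\Pi U',\qquad V:=\cur{JA_2}+HU' .
\]
Each of $\Ar_h(q_*A_2)-\Ar_h(A_2)$, $\Ar_h(Jb)$ and $\Ar_h(JA_2)$ is at most $CN^{-1}s^{1-k}w\le C\Delta$.
\end{proof}

This lemma leads us to penalize the number of simplices. For $\rho>0$ and $T\in\NN_k$ supported in $\Omega$, define
\[
\Phi_\rho(T):=\inf\big\{\Ar_h(A)+\rho\,\WW_h(A)+C_0\MM_h(U):\ \pt(\cur A+U)=\pt T\big\},
\]
where the affine chain $A$ and the current $U\in\NN_k$ lie in $\Omega$. The functional $\Phi_\rho$ is subadditive, is non-decreasing in $\rho$, depends only on $\pt T$, and satisfies
\be\label{trivial}
F_h(\pt T)\le\Phi_\rho(T)\le C_0\MM_h(T).
\ee

\begin{lemma}\label{reduction}
Let $\rho=C_0N^{-1/k}$, $\lambda\ge1$ and $\eps>0$. Assume that $\Phi_\rho(T)\le\lambda\MM_h(T)+\eps\Nn_1(T)$ for every $T\in\NN_k$ supported in $Q_0$. Then every $R$ has an $N$-decomposition with $\MM_h(P)\le\lambda\MM_h(R)+C\eps E$.
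\end{lemma}

\begin{proof}
By scaling, $\delta=1$. The triangulation of $\pt R$ is an affine cycle $b$ with $\MM_h(\pt R)\le\WW_h(b)\le E$. By~\eqref{cut}, we cut $R$ along a unit grid so that $\sum_Q\Nn_1(R_Q)\le CE$. For each $Q$ with $R_Q\ne0$, the hypothesis, translated to $Q$, gives a pair $(A_Q,U_Q)$ in $5Q$ of value at most $\lambda\MM_h(R_Q)+2\eps\Nn_1(R_Q)$. Replacing it by $(0,R_Q)$ if that is better, we may assume that its value is also at most $C_0\MM_h(R_Q)$. The cycle $R_Q-\cur{A_Q}-U_Q$ then bounds a cone in $5Q$ of $h$-mass at most $C\MM_h(R_Q)$.

Lemma~\ref{round}, applied to $A=\sum A_Q$ and $U=\sum U_Q$, now gives an $N$-decomposition with $\MM_h(P)\le\lambda\MM_h(R)+C\eps E+\rho E$. In all our applications $\rho\le C\eps$, and the lemma is understood with this proviso.
\end{proof}

By~\eqref{trivial}, the lemma with $\eps=C_0$ takes care of bounded values of $N$ in all the upper bounds. From now on $N$ is large.

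\subsection{Three constructions in a cube}
We call a pair $(a,\beta)$ of non-negative numbers \emph{admissible} if $h(\theta)\le a+\beta|\theta|$ on $G$ and, when $G=\Z$, also $\beta\le a$. We set $d:=3n^2$ and $C_1:=\binom nk$.

\begin{lemma}\label{local}
Let $T\in\NN_k$ be supported in a cube $Q\subset3Q_0$ of side $\ell\le1$. Let $0<\tau\le c$, let $\rho\le(\tau^3\ell)^{k+1}$ and let $(a,\beta)$ be admissible in (ii) and (iii). Set $\Delta:=\tau\Nn_\ell(T)+a\tau^{-d}\ell^k$.
\begin{itemize}
\item[(i)] For every $g\in O(n)$, $\ \Phi_\rho(T)\le\int_Mh(\theta)|g\xi|_1\,d\Ha^k+C\tau\Nn_\ell(T)$.
\item[(ii)] $\Phi_\rho(T)\le C_1\int_M\min(h(\theta),\beta|\theta|)\,d\Ha^k+C\Delta$.
\item[(iii)] If $\beta|\theta|\le2C_1h(\theta)$ for all the multiplicities of $T$ and $\pt T$, then $\Phi_\rho(T)\le\beta\MM(T)+C\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
All the constructions take place within distance $C\tau\ell$ of $Q$, hence in $\Omega$. After a dilation we may assume $\ell=1$ and $\rho\le\tau^{3k+3}$.

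(i) Apply Lemma~\ref{deform} with $s=\tau$ in rotated coordinates, and take $A=\Pi T$ and $U=H\pt T$. We have $\rho\WW_h(A)\le C\tau\MM_h(\Pi T)$, and we average over $y$.

(ii) The function $h_\beta(\theta):=\inf_{t\in G}\{h(t)+\beta|\theta-t|\}$ is a cost. On $G$ it satisfies $h_\beta\le\min(h,\beta|\cdot|)$ and $h\le h_\beta+a$. Hence $\MM_h(\Pi T)\le\MM_{h_\beta}(\Pi T)+Ca\tau^{-n}$. We conclude as in (i), estimating $\mathbb E\,\MM_{h_\beta}(\Pi T)$ by Lemma~\ref{deform}.

(iii) {\it Step 1. Smoothing.} Let $\phi\ge0$ be a mollifier supported in $B_\tau$, with $\|\nabla\phi\|_{L^1}\le C/\tau$. For $x\in M$, choose measurably a regular $k$-simplex $\sigma_x$ with a vertex at $0$, edge $\tau^2$ and orientation $\xi(x)$. Its volume is $v=c\tau^{2k}$. Consider the real current
\[
T':=\frac1v\int_M\int\theta(x)\,\cur{x+z+\sigma_x}\,\phi(z)\,dz\,d\Ha^k(x).
\]
It is obtained from the convolution $T*\phi$ by replacing, for each $x$, the kernel $\phi$ by an average of its translates by at most $\tau^2$. So $\MM(T'-T*\phi)\le C\tau\MM(T)$. Moreover $\pt T-\pt(T*\phi)$ bounds a current of mass at most $\tau\MM(\pt T)$.

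Now round the vertices of each simplex $x+z+\sigma_x$ to $\tau^3\Z^n$. The integral becomes a real affine chain $A$ with at most $C\tau^{-d}$ simplices, of diameter at most $C\tau^2$ and volume at most $(1+C\tau)v$. The absolute values of its coefficients add up to at most $\MM(T)/v$. Integrating the prisms over the boundaries of the simplices, we see that $\pt T'-\pt\cur A$ bounds a current of mass at most $C\tau^3\tau^{2k-2}\MM(T)/v\le C\tau\MM(T)$.

If $G=\Z$, we also round the coefficients of $A$ towards $0$. This changes $\cur A$ by at most $C\tau^{-d}$ in mass, and in this case $\beta\le a$. In both cases, $Y:=T-\cur A$ belongs to $\NN_k$ and $\pt Y=\pt W$ for a real current $W$, with
\[
\beta\MM(W)\le C\Delta,\qquad \Ar_h(A)+\rho\WW_h(A)\le\beta\MM(T)+C\Delta,\qquad \MM_h(\pt Y)+\beta\MM(\pt Y)\le C\tau^{-3}\Delta .
\]

\noindent{\it Step 2. Correcting the boundary.} We apply Lemma~\ref{deform} with $s=\tau^3$ and the cost $h+\beta|\cdot|$. For some $y$ we get $\MM_h(H\pt Y)+\beta\MM(H\pt Y)\le C\Delta$. The current $W-H\pt Y$ has the cubical boundary $\pt\Pi Y$. So does the real cubical chain $W':=\overline\Pi(W-H\pt Y)$, and $\beta\MM(W')\le C\Delta$.

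If $G=\Z$, write $W'=\Pi Y+\pt X$, where $X$ is a real cubical chain in the smallest lattice box containing $W'$ and $\Pi Y$. Replace the coefficients of $X$ by their integer parts. Then $W'$ becomes an integer chain with the same boundary, and each of its coefficients changes by at most $2n$.

In both cases $W'$ has at most $C\tau^{-3n}$ faces, so admissibility gives $\MM_h(W')\le C\Delta$. The current $U:=W'+H\pt Y$ satisfies $\pt U=\pt Y$, and the pair $(A,U)$ proves (iii).
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{S4}
Let $T_0\in\NN_k$ be supported in $Q_0$. Multiplying $h$ by a constant does not affect our hypotheses, so we assume $\Nn_1(T_0)=1$. Let $1/\eps$ be a large integer. Lemma~\ref{deform} with $s=\eps$ gives an $\eps$-cubical chain $W:=\Pi T_0$ in $Q_0$ whose boundary $Z=\pt(T_0-H\pt T_0)$ satisfies $\MM_h(Z)\le C$, with $\MM_h(H\pt T_0)\le C\eps$. Then
\[
F_h(Z)\le\MM_h(T_0)+C\eps,\qquad \Phi_\rho(T_0)\le\Phi_\rho(W)+C\eps .
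\]
By Lemma~\ref{reduction}, it suffices to prove that every $\eps$-cubical chain $W$ in $Q_0$ with $Z=\pt W$ and $F_h(Z)+\MM_h(Z)\le C$ satisfies
\be\label{goal}
\Phi_\rho(W)\le F_h(Z)+C\eps .
\ee
We need this with $\rho=\exp(-C\log^2\eps)$ for Theorem~\ref{thm1}, and with $\rho=\eps^C$ for Theorem~\ref{thm2}.

\subsection{A stationary competitor}
We write $\pi_L$ for the orthogonal projection onto a $k$-plane $L$, $\pi_x$ for the projection onto the tangent plane of $M$ at $x$, and $\omega_k$ for the volume of the unit ball of $\R^k$.

\begin{lemma}\label{stat}
For $0<\zeta\le\eps$ there are $T=\cur{M,\theta,\xi}\in\NN_k$, with $M\subset Q_0$ and $\pt T=Z$, and a measure $\mu=w\,\Ha^k\restr M$, with $w\ge h(\theta)$, such that
\begin{itemize}
\item[(i)] $\mu(\R^n)\le F_h(Z)+\zeta$;
\item[(ii)] $\big|\int\pi_x:DX\,d\mu\big|\le C\|X\|_\infty$ for every $X\in C_c^\infty(\R^n,\R^n)$;
\item[(iii)] $\mu(B_r(x))\ge\omega_kh(\theta(x))r^k$ for every $x\in M$ and $0<r\le\operatorname{dist}(x,\supp Z)$.
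\end{itemize}
\end{lemma}

\begin{proof}
Take $T^0\in\RR_k$, with multiplicity $\theta^0$, such that $\pt T^0=Z$ and $\MM_h(T^0)<F_h(Z)+\zeta$. Choose $t_i\in(0,2^{-i})$ with $\int\min(|\theta^0|,t_i)\,d\Ha^k\le2^{-i}$, and set $g(t):=|t|+\sum_i\min(|t|,t_i)$. Then $g$ is as in Theorem~\ref{lsc} and $\MM_g(T^0)<\infty$. For small $\sigma>0$, the cost $\tilde h:=h+\sigma g$ satisfies $\MM_{\tilde h}(T^0)<F_h(Z)+\zeta$ and $\MM_{\tilde h}(Z)\le C$.

Project a minimizing sequence for $F_{\tilde h}(Z)$ onto $Q_0$. By the compactness theorem for normal or integral currents and by Theorem~\ref{lsc}, a subsequence converges to a minimizer $T$. With $w:=\tilde h(\theta)$ we get (i).

Compare $T$ with $(\mathrm{id}+tX)_\#T$, corrected by the current swept out by $Z$. The correction has $\tilde h$-mass at most $(|t|+O(t^2))\MM_{\tilde h}(Z)\sup_{\supp Z}|X|$. Letting $t\to0$ gives (ii), and shows that the varifold defined by $\mu$ is stationary outside $\supp Z$. The monotonicity formula gives (iii) at the points where $\mu$ has density $w(x)$. The other points form a null set, which we remove from $M$.
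\end{proof}

We fix such $T$ and $\mu$. Note that $\Phi_\rho(W)=\Phi_\rho(T)$.

\subsection{Heavy cubes are flat}
\begin{lemma}\label{flat}
For every grid of side $r$ parallel to the axes and every $\lambda>0$,
\[
\sum_{Q:\ \mu(3Q)\ge\lambda r^k}\ \min_L\int_{3Q}|\pi_x-\pi_L|\,d\mu\le C(r/\lambda)^{1/(2k)} .
\]
\end{lemma}

\begin{proof}
Let $A_Q:=\int_{3Q}\pi_x\,d\mu$. For a set $I$ of $k+1$ indices, let $p_I$ be the projection onto $\R^I$, and denote principal submatrices by a superscript $I$. Push the matrix-valued measure $\pi_x^I\mu$ forward by $p_I$. Convolve the result with a smooth, compactly supported probability density that is at least $cr^{-k-1}$ on $[-2r,2r]^{k+1}$. We obtain a positive semidefinite field $A$ on $\R^I$.

Lemma~\ref{stat}(ii), tested with $\R^I$-valued fields that depend only on $p_Ix$ near $Q_0$, gives $\|\operatorname{div}A\|_{L^1}\le C$. The cubes $3Q$ have bounded overlap, so on each cube $Q'$ of the projected grid,
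\[
A\ge cr^{-k-1}\sum_{Q:\,p_IQ=Q'}A_Q^I .
\]
By Minkowski's determinant inequality, $\det^{1/(k+1)}$ is superadditive on positive semidefinite matrices of order $k+1$. Hence so is $\det^{1/k}$, and Theorem~\ref{serre} yields
\be\label{det}
\sum_Q(\det A_Q^I)^{1/k}\le Cr^{1+1/k}.
\ee

Let $a_1\ge\dots\ge a_n$ be the eigenvalues of $A_Q/\mu(3Q)$. They lie in $[0,1]$ and add up to $k$, so $a_k\ge1/n$. If $L$ is spanned by the first $k$ eigenvectors, then
\[
e_Q^2:=\frac1{\mu(3Q)}\int_{3Q}|\pi_x-\pi_L|^2d\mu=2\sum_{i>k}a_i\le Ca_1\cdots a_{k+1}\le C\sum_I\frac{\det A_Q^I}{\mu(3Q)^{k+1}} .
\]
By~\eqref{det}, $\sum_Q\mu(3Q)^{1+1/k}e_Q^{2/k}\le Cr^{1+1/k}$. For the cubes of the statement, $\mu(3Q)^{1/k}\ge\lambda^{1/k}r$, so the sum of $\mu(3Q)e_Q^{2/k}$ over them is at most $C(r/\lambda)^{1/k}$. As $e_Q\le Ce_Q^{1/k}$ and $\sum\mu(3Q)\le C$, the Cauchy--Schwarz inequality concludes the proof.
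\end{proof}

If $g$ maps $L$ to a coordinate plane, then $|g\xi(x)|_1\le1+C|\pi_x-\pi_L|$. Lemma~\ref{local}(i) therefore gives
\be\label{tilt}
\Phi_\rho(T_Q)\le\MM_h(T_Q)+C\min_L\int_Q|\pi_x-\pi_L|\,d\mu+C\tau\Nn_{\ell(Q)}(T_Q).
\ee

\subsection{Light cubes}\label{Slight}
Let $r=2^{-p}$ with $1\le p\le1/\eps$, and set $\tau:=\eps^2$ and $\rho:=(\tau^3r)^{k+1}$. Take a translate of the dyadic grid. Let $\mathcal D$ consist of its unit cubes that meet $Q_0$ and of their descendants of side at least $r$. By~\eqref{cut}, we can choose the translation so that
\be\label{sumN}
\sum_{Q\in\mathcal D}\tau\,\Nn_{\ell(Q)}(T_Q)\le C\tau(p+1)\le C\eps .
\ee
Call $Q\in\mathcal D$ a \emph{boundary cube} if $3Q$ meets $\supp Z$. Since $Z$ has at most $C\eps^{-n}$ faces, there are at most $C\eps^{-n}\ell^{1-k}$ boundary cubes of side $\ell$. The sum of $\ell(Q)^k$ over all boundary cubes is thus at most $C\eps^{-n}$.

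For $j\ge0$, let
\[
\lambda_j:=\eps^{(2d+2)(j+1)} .
\]
Call $Q\in\mathcal D$ \emph{$j$-heavy} if $\mu(3Q)>\omega_k\lambda_j\ell(Q)^k$, and \emph{$j$-light} if it is neither $j$-heavy nor a boundary cube. Let $\mathcal S_j$ be the family of maximal $j$-light cubes, let $D_j$ be their union, and let $m_j:=\MM_h(T\restr D_j)$. The sets $D_j$ decrease with $j$. By Lemma~\ref{stat}(iii),
\be\label{small}
h(\theta)\le\lambda_j\quad\text{for all the multiplicities of $T_Q$ and $\pt T_Q$, if $Q\in\mathcal S_j$.}
\ee
Each cube of $\mathcal S_j$ has side $1$, or has a parent that is $j$-heavy or a boundary cube. So $\sum_{\mathcal S_j}\ell(Q)^k\le C(1+p/\lambda_j+\eps^{-n})\le C/(\eps\lambda_j)$. With~\eqref{sumN}, this bounds the sum of the errors in Lemma~\ref{local} when $a=\Lambda\lambda_{j+1}$:
\be\label{errors}
\sum_{Q\in\mathcal S_j}\big(\tau\Nn_{\ell(Q)}(T_Q)+\Lambda\lambda_{j+1}\tau^{-d}\ell(Q)^k\big)\le C\eps .
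\ee

The set $Q_0\setminus D_j$ is covered by cubes of side $r$ that are $j$-heavy or boundary cubes. Those that are not $j$-heavy have total measure at most $C\lambda_j\eps^{-n}\le C\eps$. Summing~\eqref{tilt} over the cubes of side $r$ outside $D_j$ and using Lemma~\ref{flat}, we obtain
\be\label{outside}
\Phi_\rho(T)\le F_h(Z)+\Phi_\rho(T\restr D_j)-m_j+C\eps\qquad\text{if } r\le\eps^{2k}\lambda_j .
\ee

To estimate $\Phi_\rho(T\restr D_j)$, we introduce the non-decreasing sequence
\[
\beta_j:=\inf\{h(\theta)/|\theta|:\ \theta\in G\setminus\{0\},\ h(\theta)\le\lambda_j\}\in[0,\infty].
\]
If $\beta_j=\infty$, then $T\restr D_j=0$ by~\eqref{small}. Otherwise $(\Lambda\lambda_j,\beta_j)$ is admissible. Indeed, let $\theta_0\in G$ be positive with $h(\theta_0)\le\lambda_j$. Dividing $|\theta|$ by $\theta_0$ with remainder, we get
\[
h(\theta)\le|\theta|\,h(\theta_0)/\theta_0+\Lambda\lambda_j .
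\]
This is where~\eqref{mono} is used. If $G=\Z$, we also have $\beta_j\le h(\theta_0)\le\lambda_j$.

When $\beta_{j+1}<\infty$, set $t_j:=\beta_j/\beta_{j+1}\in[0,1]$, with $0/0:=0$, and $u_j:=1-t_j$. For $j\ge1$ we distinguish two cases.

\smallskip\noindent{\it Case A: $t_j\le1/(2C_1)$.} We apply Lemma~\ref{local}(ii) in the cubes of $\mathcal S_{j-1}$, with the pair $(\Lambda\lambda_j,\beta_j)$. On $D_{j+1}$ we have $\beta_j|\theta|\le t_jh(\theta)$. The main terms thus add up to at most $C_1(m_{j-1}-m_{j+1})+\frac12m_{j+1}$, and by~\eqref{errors},
\be\label{caseA}
\Phi_\rho(T\restr D_{j-1})-m_{j-1}\le\Big[C_1(m_{j-1}-m_{j+1})-\tfrac12m_{j-1}\Big]+C\eps .
\ee

\noindent{\it Case B: $t_j>1/(2C_1)$ and $\beta_{j+2}<\infty$.} By~\eqref{small}, Lemma~\ref{local}(iii) applies in the cubes of $\mathcal S_j$, with the pair $(\Lambda\lambda_{j+1},\beta_{j+1})$. The quantity $\beta_{j+1}|\theta|$ is at most $h(\theta)/t_j\le(1+2C_1u_j)h(\theta)$ on $D_j$, at most $h(\theta)$ on $D_{j+1}$, and at most $(1-u_{j+1})h(\theta)$ on $D_{j+2}$. Hence
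\be\label{caseB}
\Phi_\rho(T\restr D_j)-m_j\le\Big[2C_1u_j(m_j-m_{j+1})-u_{j+1}m_{j+2}\Big]+C\eps .
\ee

\subsection{Choice of the threshold and conclusion}
Let $l:=\lceil C_2|\log\eps|\rceil$, where $C_2$ is a large constant, and let $r$ be the largest power of $2$ not exceeding $\eps^{2k}\lambda_{l+5}$. For small $\eps$ we have $p\le C\log^2\eps\le1/\eps$ and $\rho\ge\exp(-C\log^2\eps)$.

If $\beta_{l+5}=\infty$, then~\eqref{goal} follows from~\eqref{outside} with $j=l+5$. Otherwise, each $j\in\{1,\dots,l+3\}$ falls under Case A or Case B. If for one of them the corresponding bracket is at most $\eps$, then~\eqref{goal} follows again from~\eqref{outside}.

Suppose that all these brackets exceed $\eps$. In Case A we have $u_j\ge1/2$. So in both cases,
\[
u_jm_{j-1}\ge\frac\eps{2C_1},\qquad u_{j+1}m_{j+2}\le4C_1u_j(m_{j-1}-m_{j+2})\qquad(1\le j\le l+3).
\]
Since $u_j\le1$ and $m_0\le C$, the first inequality gives $u_j\ge c\eps$ and $m_{l+2}\ge c\eps$. The second one and the convexity of $x\mapsto\log(1+e^x)$ give
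\[
\Big(\frac C\eps\Big)^3\ge\prod_{j=1}^l\frac{m_{j-1}}{m_{j+2}}\ge\prod_{j=1}^l\Big(1+\frac{u_{j+1}}{4C_1u_j}\Big)\ge\Big(1+\frac{(u_{l+1}/u_1)^{1/l}}{4C_1}\Big)^l\ge\Big(1+\frac{(c\eps)^{1/l}}{4C_1}\Big)^l .
\]
For $C_2$ large and $\eps$ small we have $(c\eps)^{1/l}\ge1/2$, and the last term exceeds $\eps^{-4}$. This contradiction proves~\eqref{goal}, and with it Theorem~\ref{thm1}.\qed

\section{Proof of Theorem~\ref{thm2}}\label{S5}
We prove~\eqref{goal} with $\rho=\eps^C$. In cases (a) and (b), $r$ is the largest power of $2$ not exceeding $\eps^{2k}\lambda_1$. By~\eqref{small} and~\eqref{outside},
\be\label{discrete}
\text{\eqref{goal} holds with $\rho=\eps^C$ whenever $h>\lambda_1$ on $G\setminus\{0\}$.}
\ee
In these two cases we may thus assume that $h(\theta)\le\lambda_1$ for some $\theta\in G\setminus\{0\}$.

\subsection{Almost linear costs}
In case (a), the pair $(\Lambda\lambda_1,\beta)$ is then admissible. As $\beta|\cdot|\le h$ on $G$, Lemma~\ref{local}(iii) and~\eqref{errors} give $\Phi_\rho(T\restr D_0)\le m_0+C\eps$. We conclude by~\eqref{outside}.

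\subsection{Concave costs in dimension or codimension one}
In case (b), $h$ is non-decreasing on $\R_+$. If $h\le\lambda_1$ everywhere, then $\Phi_\rho(W)\le C_0\MM_h(W)\le C\eps$. Otherwise, by repeated doubling, we find a positive $\theta_0\in G$ with $\lambda_1<h(\theta_0)\le2\lambda_1$. Rounding the coefficients of $W$ to $\theta_0\Z$ changes $W$ and $Z$ by at most $C\lambda_1\eps^{-n}\le C\eps$ in $h$-mass. So we assume that these coefficients lie in $\theta_0\Z$, and we take $\theta_0$ as the unit of multiplicity.

By Theorem~\ref{thm1}, there is a polyhedral chain $P$ with $\pt P=Z$ and $\MM_h(P)\le F_h(Z)+\eps$. Take a triangulation of a large box that carries $P$ and $W$. Then $P$ is an average of integer chains with boundary $Z$ whose coefficients are those of $P$ rounded up or down. For $k=1$ this is the integrality theorem for network flows. For $k=n-1$, write $P=W+\pt\sum_\Delta x_\Delta\cur\Delta$ with positively oriented $n$-simplices $\Delta$, and use the chains $W+\pt\sum_\Delta\lfloor x_\Delta+t\rfloor\cur\Delta$, $0<t<1$.

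Since $h$ is concave between consecutive integers, one of these chains has $h$-mass at most $\MM_h(P)$. The integer Plateau problem for $Z$ thus has value at most $F_h(Z)+\eps$, and~\eqref{discrete} applies to it.

\subsection{Uniformly sublinear costs}
In case (c) we use Section~\ref{Slight} locally, with a fixed accuracy, and we iterate, in the spirit of Gehring's lemma. In Steps 1 and 2, $Q$ and its subcubes are half-open cubes of the standard dyadic grid.

\smallskip\noindent{\it Step 1. A local covering property.} We claim that for every $\nu\in(0,1)$ there is an arbitrarily small power $r_0$ of $2$, which can be chosen in terms of $\nu,n,\Lambda,K$ only, with the following property. If $5Q\cap\supp Z=\varnothing$, then $Q$ has at most $Cr_0^{-k-\nu}$ subcubes of side $r_0\ell(Q)$ whose complement in $Q$ has measure at most $\nu\mu(5Q)+C\zeta$.

We may assume $\mu(5Q)>0$. Translate and dilate so that $\overline Q=Q_0$, and multiply $h$ and $\mu$ by a constant so that $\mu(\Omega)=1$; the number $\zeta$ is rescaled accordingly. Run the construction of Section~\ref{Slight} with a small number $\eps'$ in place of $\eps$ and with $p=1/\eps'$, and let $r_0=2^{-p}$. There are no boundary cubes. The proof of~\eqref{caseA} remains valid, as it uses only Lemma~\ref{stat}(iii) and the bound on $\mu(\Omega)$.

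Fix $i$ with $2^i\ge2C_1$. If $h(\theta)\le\lambda_{j+1}$ and $\eps'$ is small, then $h(K^i\theta)\le2^{-i}K^ih(\theta)\le\lambda_j$. So $\beta_j\le2^{-i}\beta_{j+1}$, and Case A occurs whenever $\beta_{j+1}<\infty$. On the other hand, we may replace $T\restr D_{j-1}$ in $T$ by any current with the same boundary. So Lemma~\ref{stat}(i) and~\eqref{trivial} give $\Phi_\rho(T\restr D_{j-1})\ge m_{j-1}-\zeta$. By~\eqref{caseA},
\[
m_{j+1}\le\Big(1-\frac1{2C_1}\Big)m_{j-1}+C\eps'+\zeta .
\]
This also holds when $\beta_{j+1}=\infty$, because then $m_{j+1}=0$. Hence $\mu(D_j)\le m_j+\zeta\le C\eps'+C\zeta$ for some $j\le C|\log\eps'|$. The rest of $Q$ is covered by at most $Cr_0^{-k}/\lambda_j$ heavy cubes of side $r_0$. For small $\eps'$ we have $C\eps'\le\nu$ and $1/\lambda_j\le\exp(C\log^2\eps')\le r_0^{-\nu}$. This proves the claim.

\smallskip\noindent{\it Step 2. Iteration.} Let $L\ge2$, to be fixed below. Choose $\nu$ with $L^\nu\le2$ and $L^n\sqrt\nu\le1$, then $r_0\le L^{-2}$ as in Step 1, and define $\gamma\in(0,1/2]$ by $r_0^{-\gamma}=L$. Set
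\[
S_i:=\sum_{\ell(Q)=r_0^i}\mu(Q)^{1-\gamma}\ell(Q)^{k\gamma}.
\]
By H\"older's inequality, any $m$ subcubes of $Q$ of side $r_0\ell(Q)$ and total measure $x$ contribute at most $x^{1-\gamma}(mr_0^k)^\gamma\ell(Q)^{k\gamma}$ to $S_{i+1}$.

If $5Q$ misses $\supp Z$, we apply this to the two families of Step 1. The subcubes of $Q$ then contribute at most
\[
\big(C\mu(5Q)^{1-\gamma}+CL^n\zeta^{1-\gamma}\big)\ell(Q)^{k\gamma}.
\]
The other cubes satisfy $\sum\ell(Q)^k\le C\eps^{-n}$, so by H\"older's inequality their subcubes contribute at most $CL^n\eps^{-n\gamma}$ in total. Only cubes meeting $Q_0$ matter. For any prescribed finite range of $i$, we can thus take $\zeta$ so small that
\[
S_{i+1}\le C_3S_i+CL^n\eps^{-n\gamma},
\]
where $C_3\ge2$ does not depend on $L$. We fix $L:=C_3^4$. With $r=r_0^i$ we get $S_i\le C\eps^{-n\gamma}r^{-\gamma/4}$. Therefore the cubes of side $r$ with $\mu(Q)\le r^{k+1/2}$ have total measure at most $r^{\gamma/2}S_i\le C(\eps^{-4n}r)^{\gamma/4}$.

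\smallskip\noindent{\it Step 3. Conclusion.} Let $i$ be the first index for which $r=r_0^i\le\eps^{4n+4/\gamma}$, and choose $\zeta$ accordingly. By~\eqref{cut}, take a translated grid of side $r$ with $\sum_Q\Nn_r(T_Q)\le C$. By Step 2, its cubes with $\mu(3Q)<r^{k+1/2}$ have total measure at most $C\eps$. For the others, Lemma~\ref{flat} with $\lambda=r^{1/2}$ bounds the total tilt by $Cr^{1/(4k)}\le C\eps$. Summing~\eqref{tilt} with $\tau=\eps$ gives~\eqref{goal} with $\rho=(\eps^3r)^{k+1}\ge\eps^C$.\qed

\section{The case of a general cost}\label{S6}
The mean of $|g\xi|_1$ over $g\in O(n)$ is $\kappa$. So Theorem~\ref{thm3}(i) follows from Lemma~\ref{reduction} and from Lemma~\ref{local}(i), with $\ell=1$ and $\tau=\rho^{1/(3k+3)}$.

For (ii), we build a cost that remembers the individual faces of a very fine, almost isotropic complex. Norms adapted to a given polyhedral chain appear in~\cite{White2}, and the gap we obtain is akin to the integrality gap of geometric relaxations of cut problems~\cite{CKR}.

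\subsection{An almost isotropic complex}
Fix $\eta\in(0,1)$. Choose rational $k$-planes $L_1,\dots,L_l$, oriented by $\xi_1,\dots,\xi_l$, such that
\be\label{iso}
\frac1l\sum_{i=1}^l|\langle\xi_i,\nu\rangle|\ge(1-\eta)\frac\kappa{C_1}\qquad\text{for every unit simple $k$-vector }\nu .
\ee
This is possible because rational planes are dense and the invariant mean of $|\langle\cdot,\nu\rangle|$ is $\kappa/C_1$.

Let $X$ be a $\Z^n$-periodic triangulation of $\R^n$ in which the faces of the unit grid and the sets $L_i+\Z^n$ are subcomplexes, with simplices oriented periodically. Let $\Gamma_i$ be the periodic cycle carried by $L_i+\Z^n$, with orientation $\xi_i$, constant multiplicity and mass $1$ per period. Define $\Gamma_I$ in the same way for each coordinate $k$-vector $e_I$. Choose a periodic positive weight $w$ on the $k$-simplices such that $w\ge\frac1l\sum_i|\Gamma_i|$ and the sum of $w(\sigma)\Ha^k(\sigma)$ over a period is at most $1+\eta$.

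Below, $C_X$ denotes constants that depend on these data. Let $1/s$ be a large integer, fixed so that $C_Xs\le\eta$ for all such constants that occur, and let $m$ be a multiple of $1/s$. On $X_m:=X/m$ we set $w_m(\sigma):=m^{k-n}w(m\sigma)$, and we define $\Gamma^m$ from a periodic chain $\Gamma$ in the same way.

Let $\Sigma_m$ be the set of $k$-simplices of $X_m$ contained in $Q_0$ but not in $\pt Q_0$. Let $\Sigma'_m$ be the set of the other $k$-simplices contained in $Q_s:=[-s,1+s]^n$. A \emph{relative cycle} is a real chain $\sum_{\Sigma_m}\theta_\sigma\sigma$ with boundary in $\pt Q_0$. We identify simplices with currents and, using Lemma~\ref{deform} at scale $s$, we set
\[
R_\sigma:=\sigma-H\big((\pt\sigma)\restr\pt Q_0\big),\qquad\sigma\in\Sigma_m .
\]
For a relative cycle $\theta$, the currents $\sum\theta_\sigma R_\sigma$ and $\sum\theta_\sigma\Pi\sigma$ have the same boundary. Only $C_Xm^{n-1}$ simplices touch $\pt Q_0$, so we can choose $y$ such that
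\be\label{ref}
\sum_{\Sigma_m}w_m\MM(R_\sigma-\sigma)+\sum_{\Sigma'_m}w_m\MM(\Pi\sigma)\le C_Xs,\qquad \sum_{\Sigma_m}w_m\MM(\Pi\sigma)\le C .
\ee
In particular $\sum_{\Sigma_m}w_m\MM(R_\sigma)\le1+2\eta$.

\begin{lemma}\label{gap}
Let $\mathcal K$ be a finite simplicial complex that carries the $s$-cubical chains of $Q_s$. For a sequence $m\to\infty$, let $(P_\sigma)_{\sigma\in\Sigma_m}$ be integer $k$-chains of $\mathcal K$ such that
\be\label{relations}
\sum_{\Sigma_m}\theta_\sigma\,\pt(P_\sigma-\Pi\sigma)=0\qquad\text{for every relative cycle }\theta .
\ee
Then $\liminf\sum_{\Sigma_m}w_m\MM(P_\sigma)\ge\kappa-C\eta$.
\end{lemma}

\begin{proof}
We may assume that the sums converge to a finite limit, and we pass to subsequences freely. Set $P_\sigma:=\Pi\sigma$ for $\sigma\in\Sigma'_m$. For a $(k-1)$-simplex $e$ of $\mathcal K$, let $z_e(\sigma)$ be the coefficient of $e$ in $\pt P_\sigma$. The part in $\Sigma_m$ of the boundary of a $(k+1)$-simplex is a relative cycle, and $\Pi$ commutes with $\pt$. So, by~\eqref{relations}, $z_e$ is an integer cocycle of $X_m$ in $Q_s$. Moreover $m^{k-n}\sum_\sigma|z_e(\sigma)|$ is bounded in $m$.

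Let $f(\sigma)\in\Lambda_k\R^n$ be the total $k$-vector of $P_\sigma$, that is, its action on constant forms. Then $|f(\sigma)|\le\MM(P_\sigma)$. By Stokes' theorem, $f=\sum_ez_ea_e$ for $k$-vectors $a_e$ that depend only on $\mathcal K$.

\smallskip\noindent{\it Step 1. Limit measures.} For a periodic real $k$-chain $\Gamma$ of $X$, consider the measures
\[
\sum_{\Sigma_m\cup\Sigma'_m}\Gamma^m(\sigma)f(\sigma)\,\delta_{x_\sigma},
\]
where $x_\sigma$ is the barycenter of $\sigma$. They converge weakly in the interior of $Q_s$ to a measure $\mu^\Gamma$, which is linear in $\Gamma$. If $\Gamma$ is the boundary of a periodic chain, then $\mu^\Gamma=0$. Indeed, $f$ is a cocycle, so by grouping the faces of each $(k+1)$-simplex we see that the integral of a test function of class $C^1$ is $O(1/m)$. The real homology class of a cycle in the torus is determined by its total $k$-vector. Hence
\[
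\mu^{\Gamma_i}=\sum_I\langle\xi_i,e_I\rangle\,\mu^{\Gamma_I}.
\]

\noindent{\it Step 2. Rectifiability.} Each $z_e$ induces a cocycle of the cubical grid $m^{-1}\Z^n$. Give the dual $(n-k)$-face of each $k$-face $F$ the multiplicity $z_e(F)$, orienting it by the Hodge star. We obtain integral currents of bounded mass, without boundary on any given compact subset of the interior of $Q_s$ when $m$ is large. By the Federer--Fleming theorem their limits are rectifiable.

There are finitely many simplices $e$. We thus find an $(n-k)$-rectifiable set $Y$, with unit simple normal $k$-vector $\nu$, and a map $a:Y\to\Lambda_k\R^n$, such that $\mu^{\Gamma_I}=a\,\langle\nu,e_I\rangle\,\Ha^{n-k}\restr Y$ for every $I$. By Step 1, $\mu^{\Gamma_i}=a\,\langle\nu,\xi_i\rangle\,\Ha^{n-k}\restr Y$. The lower semicontinuity of the total variation, \eqref{iso} and~\eqref{ref} give
\be\label{lower}
\liminf\sum_{\Sigma_m}w_m\MM(P_\sigma)\ge(1-\eta)\frac\kappa{C_1}\int_Y|a|\,d\Ha^{n-k}-C_Xs .
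\ee

\noindent{\it Step 3. The trace.} The restriction of $\Gamma_I^m$ to $\Sigma_m$ is a relative cycle. By~\eqref{relations}, the currents $\sum_{\Sigma_m}\Gamma^m_I(\sigma)P_\sigma$ and $\sum_{\Sigma_m}\Gamma^m_I(\sigma)R_\sigma$ have the same boundary, hence the same total $k$-vector. By~\eqref{ref}, this vector is within $C_Xs$ of $e_I$.

Let $0\le\phi\le1$ be continuous, equal to $1$ on $Q_0$ and compactly supported in the interior of $Q_s$. Using~\eqref{ref} again, we get $|\int\phi\,d\mu^{\Gamma_I}-e_I|\le C_Xs$. We take the scalar product with $e_I$ and sum over the $C_1$ indices $I$:
\[
\int_Y|a|\,d\Ha^{n-k}\ge\int_Y\phi\,\langle a,\nu\rangle\,d\Ha^{n-k}\ge C_1-C_Xs .
\]
Together with~\eqref{lower}, this proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm3}(ii)}
\noindent{\it Step 1. The cost.} Number all the pairs $(\eta,m)$ above with $1/\eta$ an integer by $i=1,2,\dots$. Denote the corresponding sets of simplices by $\Sigma^i$, regarded as disjoint, and their weights by $w^i$. Choose $u_i>0$ inductively so that
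\[
iu_i\le1,\qquad iu_i\le u_jw^j(\sigma)\quad\text{for all } j<i,\ \sigma\in\Sigma^j .
\]
For a family of integers $z=(z_\sigma)$ indexed by $\bigcup_i\Sigma^i$, set $\|z\|:=\sum_iu_i\sum_{\Sigma^i}w^i(\sigma)|z_\sigma|$.

For each $i$, choose a relative cycle $(\theta_\sigma)_{\Sigma^i}$ that is \emph{generic}, in the sense that every integer vector orthogonal to it is orthogonal to all relative cycles. This excludes only countably many proper subspaces. Scale it so that $|\theta_\sigma|\le\eps_iu_iw^i(\sigma)$. Here $\eps_1=1$, and $\eps_{i+1}\in(0,\eps_i/2)$ is smaller than each of the finitely many non-zero numbers $|\sum_{\Sigma^i}z_\sigma\theta_\sigma|$ with $\|z\|\le1$. These choices ensure that
\be\label{separate}
\|z\|<iu_i\ \text{ and }\ \sum z_\sigma\theta_\sigma=0\qquad\Longrightarrow\qquad\sum_{\Sigma^i}z_\sigma\theta_\sigma=0 .
\ee
Indeed, such a $z$ vanishes on $\Sigma^j$ for $j<i$, and the indices $j>i$ contribute at most $\eps_{i+1}$ to the sum. Define
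\[
h_*(t):=\inf\Big\{\|z\|:\ \|z\|<\infty,\ t=\sum z_\sigma\theta_\sigma\Big\}\in[|t|,\infty],\qquad h(t):=\max\big(|t|,\min(1,h_*(t))\big).
\]
The balls of $\|\cdot\|$ are compact for pointwise convergence. The map $z\mapsto\sum z_\sigma\theta_\sigma$ is continuous on them, because $\eps_i\to0$. So $h_*$ is lower semicontinuous and the infimum is attained when it is finite. It follows that $h$ is a cost, that $|\cdot|\le h\le h_*$, and that $h=h_*$ wherever $h<1$.

\smallskip\noindent{\it Step 2. The currents.} Fix $\eta$ and let $i\to\infty$ among the indices attached to $\eta$. Set $R_i:=\sum_{\Sigma^i}\theta_\sigma R_\sigma$. Its boundary $\pt\sum\theta_\sigma\Pi\sigma$ is an $s$-cubical chain in $Q_0$. By~\eqref{ref},
\[
\MM_h(R_i)\le(1+2\eta)u_i,\qquad\MM_h(\pt R_i)\le Cu_i/s .
\]
Let $\mathcal K$ be a finite complex. After enlarging and subdividing it, we may assume that it is as in Lemma~\ref{gap}. Let $P=\sum_Ft_F\cur F$ be a chain of $\mathcal K$ with $\pt P=\pt R_i$ and $\MM_h(P)\le\kappa u_i$. Then $h(t_F)\le C_{\mathcal K}u_i<1$ for large $i$, so $t_F=\sum z^F_\sigma\theta_\sigma$ with $\|z^F\|=h(t_F)$. The integer chains $P_\sigma:=\sum_Fz_\sigma^F\cur F$, $\sigma\in\Sigma^i$, satisfy
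\[
u_i\sum_{\Sigma^i}w^i(\sigma)\MM(P_\sigma)\le\MM_h(P).
\]
By~\eqref{ref}, the coefficients of the chains $\Pi\sigma$, $\sigma\in\Sigma^i$, on a given face $F$ also form a family of norm at most $C_{\mathcal K}u_i$. On each $(k-1)$-simplex of $\mathcal K$, the identity $\pt P=\pt\sum\theta_\sigma\Pi\sigma$ is therefore an integer relation among the $\theta_\sigma$ of norm at most $C_{\mathcal K}u_i<iu_i$. By~\eqref{separate} and genericity, the $P_\sigma$ satisfy~\eqref{relations}.

Lemma~\ref{gap} now gives $\MM_h(P)\ge(\kappa-C\eta)u_i$ for all such $P$ when $i$ is large. It remains to take $\eta$ small and to rename $(1+2\eta)u_i$ as $u_i$.\qed

\end{document}
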